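\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\tp}{\frac{\sqrt{-1}}{2\pi}}
\newcommand{\Det}{\mathbf{Det}}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\newcommand{\sect}[1]{\refstepcounter{section}\begin{center}\S\thesection\ \textsc{#1}\end{center}}
\begin{document}
\title{\textsc{Higher Energies and Stokes' Theorem}}
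\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lam$ be a one parameter subgroup of $SL(N+1,\C)$ under which a smooth variety $X\subset\PP^N$ has a smooth limit. S.~T.~Paul showed that the logarithmic slopes of his higher energies $F_{l,\om}$ along $\lam$ are the coefficients $F_l(\lam)$ of the normalized Hilbert weight. We give a short proof, for all $l$ at once, from Stokes' theorem and the ordinary Hirzebruch--Riemann--Roch formula. The point is that the derivative of the energy is a Chern--Simons integral over the product of $X$ with a circle. No ambient family is needed, and the bounded error term is shown to converge. We also give a direct proof of Paul's companion theorem on line bundles over the Hilbert scheme.
\end{abstract}

\sect{Energies and Weights in K\"ahler Geometry}

Let $X\subset\PP^N$ be a smooth projective variety of dimension $n$, and put $\cL=\cO_X(1)$. Fix a Hermitian metric $h$ on $\cL$ whose Chern form $\om$ is K\"ahler, and let $V=\int_X\om^n$. Join $0$ to a K\"ahler potential $\vp$ by a path $\vp_s$, and write $\om_s=\om+\tp\partial\bar\partial\vp_s$. The two classical functionals, due to Aubin and Mabuchi, are
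\[
F^0_\om(\vp)=-\frac1V\int_0^1\!\!\int_X\dot\vp_s\,\om_s^n\,ds,\qquad
\nu_\om(\vp)=-\frac1V\int_0^1\!\!\int_X\dot\vp_s(\Scal_s-\mu)\,\om_s^n\,ds .
\]
Here $\Scal_s\om_s^n=n\Ric_s\wedge\,\om_s^{n-1}$ with $\Ric_s\in c_1(X)$, and $\mu$ is the mean value of $\Scal_s$.

Each $\sigma\in G:=SL(N+1,\C)$ determines a Bergman potential $\vp_\sigma$ through $e^{-\vp_\sigma}h=\sigma^*h_{FS}$, where $h_{FS}$ is the Fubini--Study metric on $\cO(1)$. Along an algebraic one parameter subgroup $\lam$ of $G$ both energies grow like multiples of $\log|t|^2$, and the multiples belong to invariant theory. Up to normalization the results are these.

\medskip
\noindent\textbf{Theorem} (Zhang \cite{Zh}, Paul \cite{P04}). \emph{The slope of $F^0_\om(\vp_{\lam(t)})$ as $t\to0$ is the weight of the Chow form of $X$.}

\medskip
\noindent\textbf{Theorem} (Paul, Tian \cite{PT}, after Ding, Tian \cite{DT}). \emph{If the limit cycle has no multiple component, the slope of $\nu_\om(\vp_{\lam(t)})$ is the generalized Futaki invariant.}

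\medskip
These slopes are the first two terms of the expansion of the normalized Hilbert weight. In \cite{P} Paul attached an energy to each further term, and his main theorem computes its slope along a smooth degeneration. The proof, written out for $l=2$, realizes the energy as a singular metric on a line bundle. It uses the Knudsen--Mumford expansion \cite{KM}, the superconnection forms of Bismut, Gillet and Soul\'e \cite{BGS} on an ambient smooth family, the complex Hessian of the energy on $G$, and a vanishing argument for a pluriharmonic function.

The literature offers other ways to reach such a formula. One can express $\partial\bar\partial$ of the energy as a fiber integral, as in the slope formulas of Boucksom, Hisamoto and Jonsson \cite{BHJ} and of Dervan \cite{De}, or appeal to the theory of Quillen metrics \cite{BGS}. One can also pass to the limit variety and apply the equivariant index theorem there. This is how Donaldson \cite{D02}, Futaki \cite{Fu}, and Della Vedova and Zuddas \cite{DZ} match weights with integral invariants.

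The proof below needs neither a second variation nor any equivariant theory. Its one computation is Lemma \ref{stokes}, which recognizes the integrand defining the energy as a Chern--Simons form. The surrounding ideas are not new. Reading weights from a compactification over $\PP^1$, as we do in \S\ref{hilb}, is the method of Wang \cite{Wa} and Odaka \cite{Od}, and Suzuki \cite{Su} applied it to the higher Futaki invariants. Stokes' theorem was used for the slopes of other functionals by Yao \cite{Ya} and, in equivariant form, by Inoue \cite{In}. The link between Futaki's invariants and secondary classes goes back to Futaki and Morita \cite{FM}.

\sect{Statement of Results}

The argument treats one power $\cL^a$ at a time.
\begin{flushleft}
\emph{Step one}. By Riemann--Roch, the Hilbert weight is the integral of a Chern--Weil form over the degeneration compactified over $\PP^1$.\\[4pt]
\emph{Step two}. By Stokes, the derivative of the energy is the integral of the same form over the part lying outside a small disc about $0$.\\[4pt]
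\emph{Conclusion}. The two differ by at most a constant times the area of the disc. Integrate, and take linear combinations in $a$.
\end{flushleft}

We first recall the objects of \cite{P}. Let $X\subset\PP^N$ be any closed subscheme, with Hilbert polynomial $\chi$ of degree $n$. Choose linear coordinates with $z_j\circ\lam(t)=t^{r_j}z_j$. Give the monomial $z_0^{i_0}\cdots z_N^{i_N}$ the weight $\sum r_ji_j$, and let $r(M)$ be the total weight of a set $M$ of monomials. For large $m$ the \emph{Hilbert weight} is
\begin{equation}\label{weight}
w_\lam(m):=-\min\{\,r(M)\ :\ M\text{ is a monomial basis of }H^0(X,\cO(m))\,\}.
\end{equation}
It agrees with a polynomial of degree at most $n+1$ (Lemma \ref{euler}), which we also call $w_\lam$. For a polynomial $p$ of degree at most $n+1$, define $\Lambda_l(p)$ by the expansion at infinity
\[
\frac{p(x)}{x\chi(x)}=\sum_{l\ge0}\Lambda_l(p)\,x^{-l},
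\]
and put
\[
F_l(\lam):=\Lambda_l(w_\lam),\qquad c_{l,k}:=\Lambda_l(x^k).
\]

For a formal Laurent polynomial $\xi=\sum_a e_a\cL^a$ over $\Q$, write $\langle\xi,p\rangle=\sum_a e_a\,p(a)$. The number $\langle\cL^m(1-\cL)^j,x^k\rangle$ is, up to sign, a $j$th difference of $x^k$. It is $0$ for $k<j$ and $(-1)^jj!$ for $k=j$. So for $0\le l\le n+1$ a triangular system determines a unique virtual bundle
\[
\cE_l(m)=\sum_{j=n+1-l}^{n+1}q_j(m)\,\cL^m(1-\cL)^j
\]
with $\langle\cE_l(m),x^k\rangle=c_{l,k}$ for $n+1-l\le k\le n+1$. For smaller $k$ both sides vanish. Hence
\begin{equation}\label{moments}
\langle\cE_l(m),p\rangle=\Lambda_l(p)\qquad\text{whenever }\deg p\le n+1 .
\end{equation}
We shall never need the values of the $q_j(m)$.

Let $\mathfrak H$ be the Hilbert scheme of subschemes of $\PP^N$ with Hilbert polynomial $\chi$. Let $f:\mathfrak X\to S$ be a flat family of such subschemes over a complex scheme of finite type, with classifying map $\gamma:S\to\mathfrak H$, and let $\cL=\cO_{\mathfrak X}(1)$. Set
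\[
\Det(\xi):=\bigotimes_a(\det Rf_*\cL^a)^{e_a}\in\mathrm{Pic}(S)\otimes\Q .
\]

\begin{theorem}[{\cite[Theorem 1]{P}}]\label{sheaves}
For $0\le l\le n+1$ the scheme $\mathfrak H$ carries a $G$-linearized $\Q$-line bundle $\cL_l$ with the following properties.
\begin{itemize}
\item[i)] $\Det(\cE_l(m))\cong\gamma^*\cL_l$ for every family and every $m$.
\item[ii)] For $z\in\mathfrak H$, the weight of $\lam$ on the fiber of $\cL_l$ at $z_0=\lim_{t\to0}\lam(t)z$ is $F_l(\lam)$.
\item[iii)] If the Grothendieck--Riemann--Roch formula holds for $f$, then
\[
c_1(\gamma^*\cL_l)=\sum_{k=n+1-l}^{n+1}\frac{c_{l,k}}{k!}\,f_*\big(\Td_{n+1-k}(f)\,c_1(\cL)^k\big).
\]
\end{itemize}
\end{theorem}

Now let $X$ be smooth. For an integer $a$, let $\Phi_a$ be the invariant polynomial on $\mathfrak{gl}_n\oplus\mathfrak{gl}_1$ given by
\[
\Phi_a(B\oplus y):=\text{the part of degree $n+1$ of }\Td(B)\,e^{ay},
\]
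and put $\Phi_a'(K;A):=\frac{\partial}{\partial b}\Phi_a(K+bA)|_{b=0}$, which is linear in $A$. A path of potentials gives metrics $H_s=g_s\oplus e^{-\vp_s}h$ on $T^{1,0}_X\oplus\cL$, where $g_s$ is the K\"ahler metric of $\om_s$. Let $K_s$ be $\tp$ times the curvature of $H_s$, and let $A_s=H_s^{-1}\dot H_s$.

\begin{definition}[Higher energies]
Set
\begin{equation}\label{tau}
\tau_X(\cL^a,\vp):=\int_0^1\!\!\int_X\Phi_a'(K_s;A_s)\,ds,
\end{equation}
extend linearly in the first argument, and put $F_{l,\om}(\vp):=\tau_X(\cE_l(m),\vp)$.
\end{definition}

As in \cite{P}, the definition rests on the classical fact that a Bott--Chern integral such as \eqref{tau} depends only on the end points of the path of metrics \cite{BC,D85,BGS}. We call $\lam$ a \emph{smooth degeneration} of $X$ if the limit cycle of $\lam(t)X$ as $t\to0$ has multiplicity one and smooth support. The main theorem is the following.

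\begin{theorem}[{\cite[Theorem 2]{P}}]\label{main}
If $\lam$ is a smooth degeneration of $X$ and $0\le l\le n+1$, there is a constant $C$ such that
\begin{equation}\label{asym}
F_{l,\om}(\vp_{\lam(t)})=F_l(\lam)\log|t|^2+C+O(|t|)\qquad\text{as }t\to0 .
\end{equation}
The first two energies are those of Aubin and Mabuchi: $F_{0,\om}=F^0_\om$ and $F_{1,\om}=\frac12\nu_\om$.
\end{theorem}

Since $\log|t|^2\to-\infty$, we obtain an obstruction.

\begin{corollary}
A smooth degeneration with $F_l(\lam)>0$ forces $\inf F_{l,\om}=-\infty$.
\end{corollary}

In \cite{P} the error is $O(1)$, and $X$ is taken to be a generic member of a smooth family. Our proof of Theorem \ref{main} occupies \S\ref{hilb}, \S\ref{ener} and \S\ref{asy}, and does not use Theorem \ref{sheaves}.

\medskip
\noindent\emph{Normalizations.} Our energies are those of the explicit formula \cite[Proposition 3]{P}. The factor $\frac12$, which comes from $\Td_1=c_1/2$, is suppressed in \cite{P}. Also, \cite[Definition 2]{P} has no minus sign in \eqref{weight}, which is why part ii) is stated there for $\cL_l^\vee$. The sign in \eqref{weight} is the one that Theorem \ref{main} requires. Indeed, if $h=h_{FS}$ and $\lam(t)$ acts on the cone over $X$ by the scalar $t^r$, the minimum is $rm\chi(m)$, whereas $F^0_\om(\vp_{\lam(t)})=-r\log|t|^2$.

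\sect{Hilbert Points and Degenerations}\label{hilb}

Fix $m_0$ so that, for all $m\ge m_0$ and all subschemes $Z\subset\PP^N$ with Hilbert polynomial $\chi$, the sheaf $\cO_Z(m)$ has no higher cohomology and its sections are spanned by monomials \cite[Lecture 14]{Mu}. Let $X$ be one of these subschemes. Take the scheme theoretic closure of the image of
\[
X\times\C^*\longrightarrow\PP^N\times\C,\qquad(x,t)\longmapsto(\lam(t)x,t),
\]
and glue it to $X\times(\PP^1\setminus0)$ by this map. The result is a flat family $\pi:\cY\to\PP^1$ whose fiber $X_0$ over $0$ is the flat limit of $\lam(t)X$. It is closed in the $\PP^N$-bundle over $\PP^1$ with transition matrix $\lam(t)$, so it is projective. Let $L$ be the restriction of the relative $\cO(1)$. Over $\PP^1\setminus0$ we always identify $(\cY,L)$ with the product family with fiber $(X,\cL)$.

\begin{lemma}\label{euler}
For $m\ge m_0$ we have $w_\lam(m)=\chi(\cY,L^m)-\chi(m)$, a polynomial of degree at most $n+1$. This number is also the weight of $\lam$ on $\det H^0(X_0,\cO(m))$.
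\end{lemma}

\begin{proof}
The sheaf $\pi_*L^m$ is a vector bundle of rank $\chi(m)$ whose formation commutes with base change, and the higher direct images vanish. A generator $e$ of $\det H^0(X,\cO(m))$ is a nowhere vanishing section of $\det\pi_*L^m$ over $\PP^1\setminus0$. Over $\C$, this line bundle is generated by the wedge products of sets $M$ of $\chi(m)$ monomials. Such a product equals $c_Mt^{r(M)}e$, where the constant $c_M$ is nonzero exactly when $M$ is a basis on $X$. Hence $e$ has order $-\min r(M)=w_\lam(m)$ at $0$, and this is the degree of $\pi_*L^m$. Riemann--Roch on $\PP^1$ gives $\chi(\cY,L^m)=w_\lam(m)+\chi(m)$.

A minimizing set $M$ is a basis on $X_0$. As $\lam(t)$ acts on functions by composition with $\lam(t)^{-1}$, its wedge product has weight $-r(M)=w_\lam(m)$.
\end{proof}

Suppose now that $X$ is a smooth variety and $\lam$ a smooth degeneration. Then $X_0$ is smooth as a scheme.\footnote{There are no embedded points, by Hironaka's lemma \cite[III.9.12]{Ha}: if $R$ is a local ring of a variety, $tR$ has a single minimal prime $\mathfrak p$, $tR_{\mathfrak p}=\mathfrak pR_{\mathfrak p}$, and $R/\mathfrak p$ is normal, then $tR=\mathfrak p$.} So $\pi$ is flat with smooth fibers, and is therefore a submersion from a projective manifold of dimension $n+1$. Put $T=\ker d\pi$.

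\begin{lemma}\label{rr}
For every integer $a$ we have $\displaystyle w_\lam(a)=\int_{\cY}\Td(T)\,e^{a\,c_1(L)}$.
\end{lemma}

\begin{proof}
We have $\Td(\cY)=\Td(T)\,\pi^*\Td(\PP^1)=\Td(T)(1+[X])$, where $[X]$ is the class of a fiber. The Hirzebruch--Riemann--Roch formula on $\cY$ and on $X$ gives
\[
\chi(\cY,L^a)=\int_{\cY}\Td(\cY)\,e^{a\,c_1(L)}=\int_{\cY}\Td(T)\,e^{a\,c_1(L)}+\chi(a).
\]
Lemma \ref{euler} now gives the claim for large $a$, and both sides are polynomials in $a$.
\end{proof}

\sect{Higher Sheaves}

This section proves Theorem \ref{sheaves}. We use only the basic properties of $\det Rf_*$: it is multiplicative in exact sequences of vector bundles and commutes with base change \cite{KM}. The next lemma takes the place of the Knudsen--Mumford expansion. Its use of a Koszul complex comes from Cayley's theory of resultants and from \cite{KM}.

\begin{lemma}\label{koszul}
For every integer $a$ the line bundle $D=\Det(\cL^a(1-\cL)^{n+2})$ is trivial.
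\end{lemma}

\begin{proof}
Let $W$ be the vector space of $(n+2)$-tuples of linear forms. Let $Z\subset S\times W$ be the closed set where the forms have a common zero on the fiber of $f$. Away from $Z$ their Koszul complex, with terms $\bigwedge^i\C^{n+2}\otimes\cL^{a+i}$, is exact. So the pullback of $D$ to $(S\times W)\setminus Z$ is trivial.

Vanishing at a given point imposes $n+2$ independent conditions on $W$, and the fibers of $f$ have dimension $n$. Thus $Z$ has codimension at least two in each fiber of the smooth map $S\times W\to S$, and $\cO_{S\times W}$ has depth at least two along $Z$. The trivialization and its inverse therefore extend across $Z$. Restrict them to $S\times\{0\}$.
\end{proof}

Define $\cL_l$ to be $\Det(\cE_l(m_0))$ for the universal family, with its natural $G$-action.

For i), put $\xi=\cE_l(m)-\cE_l(m_0)$. The $k$th derivative of this Laurent polynomial at $\cL=1$ is $\langle\xi,x(x-1)\cdots(x-k+1)\rangle$, which vanishes for $k\le n+1$ by \eqref{moments}. So $(1-\cL)^{n+2}$ divides $\xi$. Lemma \ref{koszul} and base change give\footnote{Replacing $\cL$ by $\cL\otimes f^*\mathcal A$ multiplies $\Det(\cE_l(m))$ by $\mathcal A^{\Lambda_l(x\chi)}$. This factor is $\mathcal A$ for $l=0$ and is trivial for $l>0$.}
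\[
\Det(\cE_l(m))\cong\Det(\cE_l(m_0))\cong\gamma^*\cL_l .
\]

For ii), only powers $\cL^a$ with $a\ge m_0$ occur in $\cE_l(m_0)$. For these the fiber of $\Det(\cL^a)$ at $z_0$ is $\det H^0(X_0,\cO(a))$. By Lemma \ref{euler} and \eqref{moments}, the weight on $\cL_l$ is $\langle\cE_l(m_0),w_\lam\rangle=F_l(\lam)$.

For iii), \eqref{moments} says that $\Ch_k(\cE_l(m))=c_{l,k}\,c_1(\cL)^k/k!$ for $k\le n+1$. Substitute this in the Grothendieck--Riemann--Roch formula $c_1(\Det\,\xi)=f_*[\Td(f)\Ch(\xi)]_{n+1}$. \qed

\sect{Higher Energies}\label{ener}

By its definition, $a\mapsto\tau_X(\cL^a,\vp)$ is a polynomial of degree at most $n+1$. So \eqref{moments} gives
\begin{equation}\label{coeff}
F_{l,\om}(\vp)=\text{the coefficient of $a^{-l}$ in }\ \frac{\tau_X(\cL^a,\vp)}{a\,\chi(a)} .
\end{equation}
To find the first two coefficients, start from
\[
\Phi_a(B\oplus y)=\frac{(ay)^{n+1}}{(n+1)!}+\frac{(ay)^n}{n!}\cdot\frac{\Tr B}{2}+O(a^{n-1}).
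\]
At $K_s+bA_s$ we have $y=\om_s-b\dot\vp_s$ and $\Tr B=\Ric_s+\,b\Tr(g_s^{-1}\dot g_s)$. The form $\Tr(g_s^{-1}\dot g_s)\,\om_s^n=\frac{d}{ds}\om_s^n$ has integral zero. Therefore
\[
\int_X\Phi_a'(K_s;A_s)=-\frac{a^{n+1}}{n!}\int_X\dot\vp_s\Big(1+\frac{\Scal_s}{2a}\Big)\om_s^n+O(a^{n-1}).
\]
By Riemann--Roch, $a\chi(a)=\frac{Va^{n+1}}{n!}\big(1+\frac{\mu}{2a}\big)+O(a^{n-1})$. Dividing and integrating in $s$,
\[
\frac{\tau_X(\cL^a,\vp)}{a\,\chi(a)}=F^0_\om(\vp)+\frac{\nu_\om(\vp)}{2a}+O(a^{-2}).
\]
With \eqref{coeff}, this is the last assertion of Theorem \ref{main}.

\sect{Higher Energy Asymptotics}\label{asy}

Let $\lam$ be a smooth degeneration, and fix an integer $a$. We use the transgression formula on which Chern--Weil theory is based \cite[Chapter XII, \S1]{KN}. Let $\nabla^u=\nabla^0+u\alpha$ be a segment of $GL_n\times GL_1$ connections, and let $K^u$ be $\tp$ times the curvature of $\nabla^u$. Then
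\begin{equation}\label{cs}
\Phi_a(K^1)-\Phi_a(K^0)=d\eta,\qquad\eta=\tp\int_0^1\Phi_a'(K^u;\alpha)\,du .
\end{equation}

\begin{lemma}\label{stokes}
Let $H$ be the direct sum of Hermitian metrics on $T$ and $L$ over $\cY$, and let $\Theta$ be the Chern--Weil form of $\Phi_a$ for its Chern connection. Suppose that for $0<|t|<1$ the restriction $H_s$ of $H$ to $X\times\{t\}$ depends only on $s=\log|t|^2$. Then for $s<0$,
\[
\int_X\Phi_a'(K_s;A_s)=\int_{\{|\pi|^2\ge e^s\}}\Theta .
\]
\end{lemma}

\begin{proof}
Fix $s$. The region on the right is $X\times U$, where $U=\{|t|^2\ge e^s\}$ is a disc about $\infty$. On it, let $\nabla^1$ be the Chern connection of $H$, and let $\nabla^0$ be the pullback from $X$ of the Chern connection of $H_s$. The form $\Phi_a(K^0)$ is pulled back from $X$ and has degree $2n+2$, so it vanishes. Thus $\Theta=d\eta$ by \eqref{cs}.

In a holomorphic frame pulled back from $X$, the matrix of $\nabla^1$ is $H^{-1}\partial H$. Since $\partial\log|t|^2=dt/t$, along $X\times\partial U$ we have
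\[
H^{-1}\partial H=H_s^{-1}\partial_XH_s+A_s\frac{dt}{t},\qquad\text{that is,}\qquad\alpha=A_s\frac{dt}{t}.
\]
On this boundary, therefore, $K^u=K_s+u\,\tp\,\nabla^0A_s\wedge\frac{dt}{t}$. The second term contributes nothing to $\eta$, because $\alpha$ already contains $dt$. Hence
\[
\eta|_{X\times\partial U}=\Phi_a'(K_s;A_s)\wedge\tp\frac{dt}{t}.
\]
The circle $\partial U$ runs clockwise in the $t$-plane, so $\int_{\partial U}\tp\frac{dt}{t}=1$. The lemma follows from Stokes' theorem.
\end{proof}

\noindent\emph{Proof of \eqref{asym}.} For positively curved metrics $h_0,h_1$ on the hyperplane bundle of a smooth $n$-fold $Z\subset\PP^N$, write $\tau_Z[h_0,h_1]$ for the integral \eqref{tau} along a path from $h_0$ to $h_1$.

Let $\kappa$ be the Fubini--Study metric on $\cO(1)$ for which the coordinates diagonalizing $\lam$ are orthonormal. Over $\C$ the fibers of $\pi$ lie in $\PP^N$, so $\kappa$ and its K\"ahler form induce smooth metrics on $L$ and $T$. Keep these over $|t|\le1$ and extend them smoothly to $\cY$. On $X\times\{t\}$ they are the metrics attached to $\lam(t)^*\kappa$, which depends only on $s=\log|t|^2$. By Lemma \ref{rr}, $\int_{\cY}\Theta=w_\lam(a)$. So Lemma \ref{stokes} gives
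\[
\frac{d}{ds}\,\tau_X[\kappa,\lam(t)^*\kappa]=w_\lam(a)-\int_{\{|\pi|^2<e^s\}}\Theta=w_\lam(a)+O(e^s).
\]
The last estimate holds because $\pi$ is a proper submersion, so that $\pi_*\Theta$ is a smooth two-form on $\PP^1$. As $e^s$ is integrable at $-\infty$,
\begin{equation}\label{unitary}
\tau_X[\kappa,\lam(t)^*\kappa]=w_\lam(a)\log|t|^2+\text{const}+O(|t|^2).
\end{equation}

It remains to return to the given metrics $h$ and $h_{FS}$. Split the path in three, and transport the last piece by $\lam(t)$:
\[
\tau_X(\cL^a,\vp_{\lam(t)})=\tau_X[h,\kappa]+\tau_X[\kappa,\lam(t)^*\kappa]+\tau_{\lam(t)X}[\kappa,h_{FS}].
\]
The first term is constant. Compute the third along the fixed path $\kappa^{1-u}h_{FS}^u$ of metrics on $\cO_{\PP^N}(1)$. It is then the fiber integral of a smooth form on $\pi^{-1}(\C)$, and so is a smooth function of $t\in\C$. With \eqref{unitary} this yields
\[
\tau_X(\cL^a,\vp_{\lam(t)})=w_\lam(a)\log|t|^2+\text{const}+O(|t|).
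\]
Finally, write $\cE_l(m)=\sum_ae_a\cL^a$, multiply by $e_a$, and sum. The left side becomes $F_{l,\om}(\vp_{\lam(t)})$. By \eqref{moments}, the coefficient of $\log|t|^2$ becomes $\Lambda_l(w_\lam)=F_l(\lam)$. \hfill\emph{Q.E.D.}

\end{document}
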